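\documentclass[12pt]{article}
\usepackage{amssymb}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\ze{\zeta}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cZ{{\mathcal Z}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fs{{\mathfrak s}}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\res{\!\upharpoonright\!}
\def\cf{{\rm cf}}
\def\cof{{\rm cof}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\begin{document}

\begin{center}
Two applications of almost disjoint refinement
\end{center}
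\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: We construct in ZFC a maximal ideal independent family which has a
first countable Mr\'owka space and none of whose complemented filters is an
ultrafilter. In fact the complemented filters can be prescribed arbitrarily.
This answers two questions of Bardyla, Cancino-Manr\'{\i}quez, Fischer and
Switzer. We also consider whether the Kat\v{e}tov order on mad families can
have a largest element, which was known to be impossible when $\fs\leq\fb$.
We show that there can be one only if $\fb<\fs$, $\aleph_\om<\fs$, and
$0^\#$ exists.
\end{quote}

We start with some definitions. Say that $X$ hits $A$ iff $X\cap A$ is
infinite. An almost disjoint family is an infinite family of infinite subsets
of $\om$ none of which hits another. It is mad iff every infinite subset of
$\om$ hits one of its members. It is completely separable iff every set which
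hits infinitely many of its members almost contains one of them. We write
$\sq^*$ for almost containment, and $\cI(\cA)$ for the ideal generated by
$\cA$ and the finite sets. For the cardinals $\fa$, $\fb$, $\fs$ see Blass
\cite{blass}. We use that $\fb\leq\fa$, that $\fb$ is regular, and that
$\fb$ and $\fs$ have uncountable cofinality.

Erd\H{o}s and Shelah \cite{es} asked whether there is a completely separable
mad family. Shelah \cite{sane} obtained one from $\fc<\aleph_\om$ and from
weaker assumptions, and Mildenberger, Raghavan and Stepr\=ans \cite{mrs}
obtained one from $\fs\leq\fa$. If maximality is dropped, then no assumption
is needed. The following goes back to Balcar, Do\v{c}k\'alkov\'a and Simon
\cite{bds}. See also Simon \cite{simon} and Galvin and Simon \cite{gs}.

\begin{theorem}\label{known}
In ZFC there is a completely separable almost disjoint family.
\end{theorem}

A family $\cA\sq[\om]^\om$ is ideal independent iff no member of $\cA$ is
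almost contained in a finite union of other members. For $A\in\cA$ the
complemented filter $\cF(\cA,A)$ is generated by the cofinite sets and the sets
$$A\sm\bigcup K \;\;\;\mbox{ for finite }\;\; K\sq\cA\sm\{A\}.$$
The Mr\'owka space $\psi(\cA)$ is the set $\om\cup\cA$, where the points of
$\om$ are isolated and the basic neighborhoods of $A$ are the sets
$\{A\}\cup Y$ with $Y\in\cF(\cA,A)$.

Bardyla, Cancino-Manr\'{\i}quez, Fischer and Switzer
\cite[Questions 7.1 and 7.2]{bcfs} ask:
\begin{enumerate}
\item Is it consistent that every maximal ideal independent family has a
complemented filter which is an ultrafilter?
\item Is there in ZFC an infinite maximal ideal independent family $\cA$ for
which $\psi(\cA)$ is Fr\'echet--Urysohn, or first countable?
\end{enumerate}
They point out that a completely separable mad family gives the required
example for both questions. So an example was known when $\fs\leq\fa$ or
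$\fc<\aleph_\om$. We show that Theorem \ref{known} is enough. The sets which
witness that the family is not mad can be attached to its members. We need
the following standard fact.

\begin{prop}\label{size}
A completely separable almost disjoint family $\cD$ has size $\fc$.
\end{prop}
\proof
Take distinct $D_n\in\cD$ for $n<\om$, and pairwise disjoint infinite sets
$E_n\sq D_n$ with $D_n\sm E_n$ infinite. No member of $\cD$ is almost
contained in a finite union of the $E_n$. For every infinite $Y\sq\om$ some
member of $\cD$ is almost contained in $\bigcup_{n\in Y}E_n$. So as $Y$ ranges
over an almost disjoint family of size $\fc$ we get $\fc$ different members.
\qed

\begin{theorem}\label{indep}
Let $(\cF_\xi:\xi<\fc)$ be any sequence of proper filters on $\om$ containing
the cofinite sets. Then there are a maximal ideal independent family
$\cA=\{A_\xi:\xi<\fc\}$ and one-to-one maps $e_\xi:\om\to A_\xi$ such that
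$$\cF(\cA,A_\xi)=\{Y\sq\om\;:\;e_\xi^{-1}(Y)\in\cF_\xi\}
\;\;\;\mbox{ for every }\xi<\fc.$$
\end{theorem}
\proof
By Theorem \ref{known} and Proposition \ref{size} there is a completely
separable almost disjoint family $\cD=\{D_\xi:\xi<\fc\}$, listed without
repetitions. Let $e_\xi$ be the increasing enumeration of $D_\xi$ and put
$$\cN_\xi=\{Z\sq D_\xi\;:\;\om\sm e_\xi^{-1}(Z)\in\cF_\xi\}.$$
This is a proper ideal on $D_\xi$ containing the finite subsets of $D_\xi$.
Let $\cZ$ consist of the subsets of $\om$ which hit no member of $\cD$,
together with the members of all the $\cN_\xi$. Note that
$Z\cap D_\xi\in\cN_\xi$ for every $Z\in\cZ$ and every $\xi$. List $\cZ$ as
$(Z_\xi:\xi<\fc)$ so that each set occurs at least twice, and define
$$A_\xi=D_\xi\cup Z_\xi.$$

If $\eta\neq\xi$, then $A_\eta\cap D_\xi\in\cN_\xi$. So for every finite
$K\sq\fc\sm\{\xi\}$ there is $Z\in\cN_\xi$ with
$$D_\xi\sm Z\;\sq\; A_\xi\sm\bigcup_{\eta\in K}A_\eta.$$
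Since $D_\xi\sm Z$ is infinite, the $A_\xi$ are distinct and $\cA$ is ideal
independent. It also follows that $e_\xi^{-1}(Y)\in\cF_\xi$ for every
$Y\in\cF(\cA,A_\xi)$. Conversely, given $Z\in\cN_\xi$, choose $\eta$ and $\ze$
different from $\xi$ with $Z_\eta=Z_\xi$ and $Z_\ze=Z$. Then
$$A_\xi\sm(A_\eta\cup A_\ze)\;\sq\; D_\xi\sm Z.$$
Hence the complemented filters are as stated.

For maximality let $X\notin\cA$ be an infinite subset of $\om$. Suppose that
the set $K$ of those $\xi$ such that $X$ hits $D_\xi$ is finite. Then
$X\sm\bigcup_{\xi\in K}D_\xi$ hits no member of $\cD$, so it is equal to some
$Z_\eta$, and
$$X\sq A_\eta\cup\bigcup_{\xi\in K}A_\xi.$$
Suppose instead that $K$ is infinite. Then $D_\xi\sq^* X$ for some $\xi$.
Choosing $\eta\neq\xi$ with $Z_\eta=Z_\xi$ we get $A_\xi\sq^* X\cup A_\eta$.
In neither case is $\cA\cup\{X\}$ ideal independent.
\qed

\begin{cor}
In ZFC there is an infinite maximal ideal independent family $\cA$ such that
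$\psi(\cA)$ is first countable and locally compact, and no $\cF(\cA,A)$ is an
ultrafilter. So the answer to the first question is no and the answer to the
second is yes.
\end{cor}
\proof
Let each $\cF_\xi$ be the cofinite filter. Then $\cF(\cA,A_\xi)$ consists of
the sets which almost contain $D_\xi$.
\qed

\bigskip
Our second application concerns the Kat\v{e}tov order. For mad families
$\cA$ and $\cB$ write $\cB\leq_K\cA$ iff there is $f:\om\to\om$ such that
$$f^{-1}(B)\in\cI(\cA)\;\;\;\mbox{ for every }B\in\cI(\cB).$$
Call $\cA$ Kat\v{e}tov-top iff $\cB\leq_K\cA$ for every mad family $\cB$.

This order was studied by Hru\v{s}\'ak and Garc\'{\i}a Ferreira \cite{hg}.
Arciga-Alejandre, Hru\v{s}\'ak and Mart\'{\i}nez-Ranero \cite{ahm} showed that
it can have maximal elements. Guzm\'an \cite{guzman} obtained a maximal
element from $\fb=\fc$, and proved that there is no Kat\v{e}tov-top family if
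$\fs\leq\fb$. As far as we know, it has been open whether there can be one
when $\fb<\fs$, even with $\fc=\aleph_2$. We prove:

\begin{theorem}\label{top}
Suppose that at least one of the following holds:
\par (a) $\fs\leq\fb$,
\par (b) $\fs<\aleph_\om$,
\par (c) $0^\#$ does not exist.
\par\noindent Then for any collection of at most $\fc$ mad families there is
a mad family which is not Kat\v{e}tov below any of them. In particular there
is no Kat\v{e}tov-top mad family.
\end{theorem}

So there is no such family when $\fc<\aleph_\om$, and none in any set forcing
extension of $L$. We have not been able to eliminate the hypothesis, and the
question whether ZFC alone refutes a Kat\v{e}tov-top family is not settled here.

The proof uses Shelah's method \cite{sane} of placing the members of an almost
disjoint family at the nodes of a tree of splitting sets. See also
\cite{mrs} and Raghavan and Stepr\=ans \cite{rs}. The use of a guessing
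sequence, and the way we schedule it, are taken from Shelah's argument as
well. The difference is that each set we choose must remain positive for a
given mad family. It is not enough for it to be infinite.

Say that $\cC$ is mad on $Z$ iff $\cC$ is an almost disjoint family of subsets
of $Z$ and every infinite subset of $Z$ hits a member of $\cC$. A set $X\sq Z$
is positive (for $\cC$) iff it hits infinitely many members of $\cC$. A subset
of $Z$ which is not positive is almost covered by the finitely many members
which it hits. Fix a $\leq^*$-increasing unbounded sequence
$(f_\be:\be<\fb)$ of increasing functions in $\om^\om$. Since the functions
are increasing, the sequence is unbounded on every infinite subset of $\om$.

Part (a) of the next lemma is due to Mathias \cite{mathias} and part (b) is
standard. Part (c) is a variant of an argument of Balcar and Vojt\'a\v{s}
\cite{bv}.

\begin{lemma}\label{pos}
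Let $\cC$ be mad on $Z$.
\par (a) If $X_0\supseteq X_1\supseteq\cdots$ are positive, then there is a
positive $X$ with $X\sq^* X_n$ for all $n$.
\par (b) If $X$ is positive and $\cC'\sq\cC$ has size less than $\fb$, then
some positive subset of $X$ hits no member of $\cC'$.
\par (c) Let $X\sq Z$ and let $C_n\sq\om$ for $n<\om$ be pairwise disjoint.
Suppose that no $X\cap C_n$ is positive, but infinitely many members of $\cC$
are hit by some $X\cap C_n$. Then there is $\be<\fb$ such that for
$$T=\bigcup_{n<\om}(C_n\cap f_\be(n))$$
both $X\cap T$ and $X\sm T$ are positive.
\end{lemma}
\proof
(a) We choose distinct $A_k\in\cC$ and infinite $P_k\sq A_k\cap X_k$ with
$P_k\sq^* X_n$ for all $n$. At step $k$ take an infinite subset of
$X_k\sm\bigcup_{j<k}A_j$ which is almost contained in every $X_n$. It hits
some $A_k\in\cC$, and we let $P_k$ be its intersection with $A_k$. Then
$X=\bigcup_k P_k$ works.

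\medskip\noindent (b) The infinite traces on $X$ of members of $\cC$ form a
family which is mad on $X$. So $X$ hits at least $\fa\geq\fb$ members, and we
can choose distinct $A_n\in\cC\sm\cC'$ which it hits. Take $g\in\om^\om$ such
that for each $A\in\cC'$ we have $A\cap A_n\sq g(n)$ for all but finitely many
$n$. Then $\bigcup_n((X\cap A_n)\sm g(n))$ works.

\medskip\noindent (c) For any $\be$ the set $X\sm T$ almost contains every
$X\cap C_n$, so it is positive. To deal with $X\cap T$ we choose distinct
$A_k\in\cC$ such that each
$$N_k=\{n\;:\;A_k\cap X\cap C_n\neq\emptyset\}$$
is infinite. Suppose that $A_j$ has been chosen for $j<k$. By the hypothesis
there are infinitely many $n$ for which $(X\cap C_n)\sm\bigcup_{j<k}A_j$ is
nonempty. Pick a point from each of these sets, and let $A_k$ be a member of
$\cC$ which is hit by the set of chosen points.

For each $k$ and all sufficiently large $\be<\fb$ there are infinitely many
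$n\in N_k$ with
$$\min(A_k\cap X\cap C_n)<f_\be(n).$$
One $\be$ is large enough for every $k$. For this $\be$ the set $X\cap T$ hits
every $A_k$.
\qed

\medskip
Call $(u_\al:\al<\ka)$ a guessing sequence iff each $u_\al$ is a countable
subset of $\al$, and for every $L\sq\ka$ of order type $\om_1$ there is
$\al<\sup L$ such that $u_\al\cap L$ is infinite. Let $\cof([\mu]^\om)$ be the
least size of a family of countable subsets of $\mu$ which is cofinal under
inclusion. For singular $\mu$ the principle $\square_\mu$ says that there are
clubs $c_\ga\sq\ga$ for limit $\ga<\mu^+$ such that $|c_\ga|<\mu$, and
$c_\be=c_\ga\cap\be$ whenever $\be<\ga$ is a limit point of $c_\ga$. The next
lemma is of a familiar kind. Compare \cite{sane}, and the Jensen matrices of
Foreman and Magidor \cite{fm}.

\begin{lemma}\label{guess}
Let $\ka$ be an uncountable cardinal. Suppose that $\square_\mu$ holds and
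$\cof([\mu]^\om)\leq\mu^+$ for every uncountable cardinal $\mu<\ka$ of
countable cofinality. Then there is a guessing sequence of length $\ka$. In
particular there is one if $\ka<\aleph_\om$, or if $0^\#$ does not exist.
\end{lemma}
\proof
A countable subset of a cardinal of uncountable cofinality is bounded. So by
induction $\cof([\mu]^\om)\leq\mu^+$ for all infinite $\mu<\ka$, and
$\cof([\mu]^\om)\leq\mu$ when $\cf(\mu)>\om$. We prove the lemma by induction
on $\ka$. For $\ka=\om_1$ put $u_\al=\al$.

Suppose that $\ka=\mu^+$ with $\mu$ uncountable. We first find, for each
$\ga<\ka$, a family $\cH_\ga$ of at most $\mu$ countable subsets of $\ga$ with
the following property:
\begin{quote}
$(*)$ every $L\sq\ka$ of order type $\om_1$ has infinite intersection with a
member of $\cH_\ga$ for some $\ga<\sup L$.
\end{quote}
If $\cf(\mu)>\om$, let $\cH_\ga$ be cofinal among the countable subsets of
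$\ga$. If $\cf(\mu)=\om$, fix cardinals $\mu_n<\mu$ with supremum $\mu$, and
write each $\be<\ka$ as $\bigcup_n z^\be_n$ with $|z^\be_n|\leq\mu_n$. Using a
$\square_\mu$-sequence define for limit $\ga$
$$W^\ga_n=\bigcup_{\be\in c_\ga}z^\be_n.$$
Then $|W^\ga_n|<\mu$ and $\ga=\bigcup_n W^\ga_n$. Let $\cH_\ga$ include, for
each $n$, a cofinal family of countable subsets of $W^\ga_n$. For nonlimit
$\ga$ let it be empty. To check $(*)$, put $\de=\sup L$ and choose $n$ with
$L\cap W^\de_n$ infinite. Since $\cf(\de)=\om_1$, the coherence of the clubs
shows that a countably infinite subset of $L\cap W^\de_n$ is contained in
$W^\ga_n$ for some limit point $\ga<\de$ of $c_\de$.

Now divide $\ka$ into the blocks $[\mu\cdot i,\mu\cdot(i+1))$. On block $i$
let $(v_\al)$ be a translated copy of a guessing sequence of length $\mu$, and
let $(w_\al)$ list $\{\emptyset\}\cup\bigcup_{\ga\leq\mu\cdot i}\cH_\ga$. Put
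$u_\al=v_\al\cup w_\al$. If a tail of $L$ lies in one block, then some $v_\al$
is as required. Otherwise $\sup L=\mu\cdot i$ for a limit ordinal $i$, and by
$(*)$ some $w_\al$ is as required.

Suppose that $\ka$ is a limit cardinal. Let $u_\al=\emptyset$ for $\al<\om$.
For each infinite cardinal $\nu<\ka$ let $(v_\al)$ on $[\nu,\nu^+)$ be a
translated copy of a guessing sequence of length $\nu^+$, and let $(w_\al)$ on
the same interval list a cofinal family of countable subsets of $\nu$. Again
put $u_\al=v_\al\cup w_\al$. If a tail of $L$ lies in one of these intervals,
then some $v_\al$ is as required. Otherwise $\sup L$ is a limit cardinal. Then
the first $\om$ elements of $L$ lie below some $\nu$ with $\nu^+<\sup L$, and
some $w_\al$ is as required.

The hypothesis of the lemma is vacuous when $\ka<\aleph_\om$. If $0^\#$ does
not exist, it follows from Jensen's covering theorem (see Jech \cite{jech}).
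For a singular $\mu$ the constructible universe computes $\mu^+$ correctly,
so its $\square_\mu$-sequence is still one in $V$. Also every countable
subset of $\mu$ lies in a constructible subset of $\mu$ of size at most
$\om_1$. There are at most $\mu^+$ of these, and $\cof([\om_1]^\om)=\om_1$.
\qed

\medskip
From now on assume the hypothesis of Theorem \ref{top} and put
$\ka=\max(\fb,\fs)$. We fix three objects.
\begin{enumerate}
\item A sequence $(u_\al:\al<\ka)$. If $\fb<\ka$, it is a guessing sequence,
which exists by Lemma \ref{guess}. If $\fb=\ka$, all $u_\al$ are empty. Fix an
enumeration $(\ze^\al_n:n<\om)$ of each nonempty $u_\al$, with repetitions
allowed.

\item Sets $S_\xi\sq\om$ for $\xi<\ka$ such that any countably many infinite
subsets of $\om$ are all split by a single $S_\xi$. Kamburelis and
W\c{e}glorz \cite{kw} showed that there is such a family of size
$\max(\fb,\fs)$. Note that if $X$ is positive for a family $\cC$, then for
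some $\xi$ both $X\cap S_\xi$ and $X\sm S_\xi$ are positive.

\item A map $\xi\mapsto(\al(\xi),\be(\xi))$ from $\ka$ to $\ka\times\fb$, with
$\al(\xi)\leq\xi$, which takes each value $(\al,\be)$ at some $\xi$ with
$\al\leq\xi<\al+\fb$. To get it, divide $\ka$ into consecutive blocks of order
type $\fb$. In each block assign distinct $\xi\geq\al$ to the pairs
$(\al,\be)$ with $\al$ in the block, by a recursion of length $\fb$. Send any
unused $\xi$ to $(0,0)$.
\end{enumerate}

A node is an element $\eta$ of the tree $4^{<\ka}$, and $|\eta|$ is its
length. A labelling assigns infinite sets $B_\eta\sq\om$, called labels, to
some of the nodes. For the other nodes we put $B_\eta=\emptyset$. Given a
labelling, we define by recursion on $\xi=|\eta|$ a partition of $\om$ into
four possibly empty pieces $P_\eta(i)$ for $i<4$. For $\ze<\xi$ let
$$E_\eta(\ze)=B_{\eta\res\ze}\;\cup\;(\om\sm P_{\eta\res\ze}(\eta(\ze))).$$
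Let $\al=\al(\xi)$ and $\be=\be(\xi)$. If $u_\al$ is empty put
$T_\eta=\emptyset$. Otherwise put
$$T_\eta=\bigcup_{n<\om}(C_n\cap f_\be(n))\;\;\;\mbox{ where }\;\;\;
C_n=E_\eta(\ze^\al_n)\sm\bigcup_{m<n}E_\eta(\ze^\al_m).$$
The pieces $P_\eta(i)$ are the four Boolean combinations of $S_\xi$ and
$T_\eta$, taken in a fixed order.

Say that $X$ follows $\eta$ iff $X\cap E_\eta(\ze)$ is finite for all
$\ze<|\eta|$. Note that the sets $E_\eta(\ze)$ and $P_\eta(i)$ depend only on
$\eta$ and on the labels of its proper initial segments. Also
$E_\eta(\ze)=E_\tau(\ze)$ whenever $\eta\sq\tau$ and $\ze<|\eta|$.

\begin{lemma}\label{split}
Let $\cC$ be mad on $Z$, and fix a labelling such that no $B_\eta\cap Z$ is
positive. Suppose that $X\sq Z$ is positive and follows $\eta$. Then there are
incompatible extensions $\eta_0,\eta_1$ of $\eta$ and positive sets
$X_0,X_1\sq X$ such that $X_j$ follows $\eta_j$ for $j<2$.
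\end{lemma}
\proof
Call a piece large iff its intersection with $X$ is positive. At every node
some piece is large. At each proper initial segment of $\eta$ exactly one
piece is large, namely the one chosen by $\eta$. Extend $\eta$ by choosing the
large piece for as long as it is unique, taking unions at limit levels. Some
$S_\xi$ divides $X$ into two positive sets, and then every node of length
$\xi$ has two large pieces. So the process stops at a node $\tau\supseteq\eta$
of some length $\de<\ka$. There are two large pieces at $\tau$, and only one
at each proper initial segment of $\tau$.

For $\ze<\de$ the set $X\cap E_\tau(\ze)$ is not positive, since it is a finite
union of sets which are not positive. Let $\cC_\ze$ be the finite set of
members of $\cC$ which it hits.

\bigskip
\noindent Claim. $\bigcup_{\ze<\de}\cC_\ze$ has size less than $\fb$.

\medskip
This is clear if $\ka=\fb$, so suppose that $\fb<\ka$ and the Claim fails.
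Let $L$ consist of the first $\fb$ ordinals $\ze<\de$ such that
$$\cC_\ze\not\sq\bigcup_{\ze'<\ze}\cC_{\ze'}.$$
Applying the guessing property to the first $\om_1$ elements of $L$, we get
$\al<\sup L$ with $u_\al\cap L$ infinite. Since $L\sm\al$ has order type
$\fb$, we have
$$\al+\fb\leq\sup L\leq\de.$$
Define
$$C_n=E_\tau(\ze^\al_n)\sm\bigcup_{m<n}E_\tau(\ze^\al_m).$$
No $X\cap C_n$ is positive. Every member of $\cC_{\ze^\al_n}$ is hit by
$X\cap C_m$ for some $m\leq n$, and since $u_\al\cap L$ is infinite there are
infinitely many such members altogether. Let $\be$ and $T$ be given by Lemma
\ref{pos}(c). There is $\xi$ with $\al\leq\xi<\al+\fb$ and
$(\al(\xi),\be(\xi))=(\al,\be)$. Then $\xi<\de$ and $T_{\tau\res\xi}=T$. So
there are two large pieces at $\tau\res\xi$, which is a contradiction. This
proves the Claim.

\bigskip
Let $\cC'$ consist of $\bigcup_{\ze<\de}\cC_\ze$ together with the finitely
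many members of $\cC$ hit by $X\cap B_\tau$. Let $P_\tau(i_0)$ and
$P_\tau(i_1)$ be two large pieces. By Lemma \ref{pos}(b) there are positive
sets $X_j\sq X\cap P_\tau(i_j)$ which hit no member of $\cC'$. Each of the
sets $X\cap E_\tau(\ze)$ and $X\cap B_\tau$ is almost covered by finitely many
members of $\cC'$. Hence $X_j$ follows $\eta_j=\tau^\frown i_j$.
\qed

\begin{lemma}\label{capture}
Suppose that $\cC_\ga$ is mad on $Z_\ga\sq\om$ for each $\ga<\fc$. Then there
is a mad family $\cB$ such that for every $\ga$ there is $B\in\cB$ with
$B\cap Z_\ga$ positive for $\cC_\ga$.
\end{lemma}
\proof
By adding to the list we may assume that the $Z_n$ for $n<\om$ are pairwise
disjoint. We build a labelling in $\fc$ steps, adding at most one label at
each step, so that every label $B_\eta$ follows $\eta$. We never label an
initial segment of a node which is already labelled. So once $\eta$ has been
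labelled the sets $E_\eta(\ze)$ do not change, and $B_\eta$ continues to
follow $\eta$ at all later steps.

At step $\ga$ positive means positive for $\cC_\ga$. If some label has
positive intersection with $Z_\ga$, do nothing. Otherwise start with the empty
node and the set $Z_\ga$, and apply Lemma \ref{split} repeatedly. This gives
nodes $\eta_s$ and positive sets $X_s$ for $s\in 2^{<\om}$ such that
\begin{enumerate}
\item $X_s$ follows $\eta_s$,
\item $X_{s^\frown 0}$ and $X_{s^\frown 1}$ are subsets of $X_s$, and
\item $\eta_{s^\frown 0}$ and $\eta_{s^\frown 1}$ are incompatible extensions
of $\eta_s$.
\end{enumerate}
For $x\in 2^\om$ let $\eta_x=\bigcup_n\eta_{x\res n}$. This is a node because
$\cf(\ka)>\om$. The $\eta_x$ are pairwise incompatible and fewer than $\fc$
nodes have been labelled. So there is $x$ such that no labelled node extends
or equals $\eta_x$. By Lemma \ref{pos}(a) there is a positive $B\sq Z_\ga$ with
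$B\sq^* X_{x\res n}$ for all $n$. Then $B$ follows $\eta_x$, and we label
$\eta_x$ with $B$. This completes the construction.

Let $\eta$ and $\tau$ be distinct labelled nodes. If $\eta\sq\tau$, then
$B_\eta\sq E_\tau(|\eta|)$, so $B_\eta\cap B_\tau$ is finite. If they are
incompatible, then $B_\eta$ and $B_\tau$ are almost contained in different
pieces at their longest common initial segment, so again the intersection is
finite. Each of the first $\om$ steps adds a label, since the $Z_n$ are
disjoint. Hence the labels form an almost disjoint family, and we let $\cB$
be any mad family which contains it.
\qed

\bigskip
\noindent Proof of Theorem \ref{top}

\noindent Consider the pairs $(\cA,f)$ such that $\cA$ belongs to the given
collection, $f:\om\to\om$, and $f^{-1}\{m\}\in\cI(\cA)$ for every $m$. There
are at most $\fc$ of them. No other $f$ can witness $\cB\leq_K\cA$, because
$\cI(\cB)$ contains the finite sets.

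Fix such a pair. Only countably many members of $\cA$ hit a fiber of $f$, and
$\cA$ is uncountable. So there are distinct $A_n\in\cA$ on each of which $f$
is finite-to-one. Choose points $x_k$ for $k<\om$ with
$f(x_0)<f(x_1)<\cdots$ so that each $A_n$ contains infinitely many of them.
Let $X=\{x_k:k<\om\}$. Then $f$ is one-to-one on $X$, and so
$$\cC=\{f(A\cap X)\;:\;A\in\cA\mbox{ hits }X\}$$
is mad on $Z=f(X)$. If $B\cap Z$ is positive for $\cC$, then $f^{-1}(B)$ hits
infinitely many members of $\cA$, and hence $f^{-1}(B)\notin\cI(\cA)$.

Apply Lemma \ref{capture} to the families $\cC$ obtained from all these pairs.
The resulting mad family $\cB$ is not Kat\v{e}tov below any member of the
collection.
\qed

\bigskip
The hypothesis of Theorem \ref{top} was used only to get a guessing sequence
of length $\fs$ when $\fb<\fs$. This leaves:

\begin{question}
Does ZFC prove that there is no Kat\v{e}tov-top mad family?
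\end{question}

\begin{question}
If there is a completely separable mad family, does it follow that there is
no Kat\v{e}tov-top mad family?
\end{question}

\begin{thebibliography}{99}

\bibitem{ahm} M. Arciga-Alejandre, M. Hru\v{s}\'ak, C. Mart\'{\i}nez-Ranero,
Invariance properties of almost disjoint families,
J. Symbolic Logic 78 (2013).

\bibitem{bds} B. Balcar, J. Do\v{c}k\'alkov\'a, P. Simon,
Almost disjoint families of countable sets, in: Finite and infinite sets
(Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984.

\bibitem{bv} B. Balcar, P. Vojt\'a\v{s},
Almost disjoint refinement of families of subsets of N,
Proc. Amer. Math. Soc. 79 (1980).

\bibitem{bcfs} S. Bardyla, J. Cancino-Manr\'{\i}quez, V. Fischer,
C. B. Switzer, Filters, ideal independence and ideal Mr\'owka spaces,
arXiv:2304.04651.

\bibitem{blass} A. Blass, Combinatorial cardinal characteristics of the
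continuum, in: Handbook of set theory, Springer, 2010.

\bibitem{es} P. Erd\H{o}s, S. Shelah, Separability properties of
almost-disjoint families of sets, Israel J. Math. 12 (1972).

\bibitem{fm} M. Foreman, M. Magidor, A very weak square principle,
J. Symbolic Logic 62 (1997).

\bibitem{gs} F. Galvin, P. Simon, A \v{C}ech function in ZFC,
Fund. Math. 193 (2007).

\bibitem{guzman} O. Guzm\'an, Kat\v{e}tov order on MAD families,
available at \verb|www.matmor.unam.mx/~oguzman/KatetovMAD.pdf|.

\bibitem{hg} M. Hru\v{s}\'ak, S. Garc\'{\i}a Ferreira,
Ordering MAD families a la Kat\v{e}tov, J. Symbolic Logic 68 (2003).

\bibitem{jech} T. Jech, Set theory, third millennium edition, Springer, 2003.

\bibitem{kw} A. Kamburelis, B. W\c{e}glorz, Splittings,
Arch. Math. Logic 35 (1996).

\bibitem{mathias} A. R. D. Mathias, Happy families,
Ann. Math. Logic 12 (1977).

\bibitem{mrs} H. Mildenberger, D. Raghavan, J. Stepr\=ans,
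Splitting families and complete separability, Canad. Math. Bull. 57 (2014).

\bibitem{rs} D. Raghavan, J. Stepr\=ans, On weakly tight families,
Canad. J. Math. 64 (2012).

\bibitem{sane} S. Shelah, MAD saturated families and SANE player,
Canad. J. Math. 63 (2011).

\bibitem{simon} P. Simon, A note on almost disjoint refinement,
Acta Univ. Carolin. Math. Phys. 37 (1996).

\end{thebibliography}

\end{document}
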